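\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Generalized polynomials and a problem of Saff]{Sharp derivative bounds for generalized polynomials and a problem of Saff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best constants in the inequalities of Bernstein, Markov and Erd\H{o}s--Lax for generalized polynomials, that is, for products of linear factors raised to real powers $s_k\geq1$. They are the same as for ordinary polynomials. This gives the sharp form of inequalities of Erd\'elyi from 1991 and proves a conjecture of Bergman and Rubin. We also answer in the affirmative a question of Saff, recorded in 1979, on polynomials whose zeros lie in the half-plane $\re z\geq1$. This last result is new for ordinary polynomials as well. We close with the sharp inequalities in $L^2$.
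\end{abstract}

\maketitle

\section{Introduction}

In a short paper from 1944, P.\;D.\;Lax \cite{lax} confirmed a prediction of Erd\H{o}s on how the position of the zeros affects Bernstein's inequality. Let $\bbD$ be the open unit disk, $\bbT$ its boundary and $\|\cdot\|$ the supremum norm on $\bbT$. Every polynomial $P$ of degree $n$ satisfies $\|P'\|\leq n\|P\|$, and Lax showed that
\begin{equation}\label{eq:lax}
\|P'\|\leq\frac n2\|P\|
\end{equation}
if $P$ has no zeros in $\bbD$. Malik \cite{malik} later replaced $n/2$ by $n/(1+\varrho)$ for polynomials without zeros in $|z|<\varrho$, where $\varrho\geq1$.

In these bounds only the zero nearest to the origin matters. E.\;B.\;Saff proposed a refinement to which every zero makes its own contribution. He asked whether
\begin{equation}\label{eq:saff}
\|P'\|\leq\Big(\sum_{k=1}^n\frac1{1+\re a_k}\Big)\|P\|
\end{equation}
whenever the zeros $a_1,\dotsc,a_n$ of $P$ lie in the half-plane $\re z\geq1$. The question is recorded by Giroux, Rahman and Schmeisser \cite{grs}, see also \cite{mmr}, and they obtained the following partial answer.

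\begin{theorem}[Giroux, Rahman and Schmeisser \cite{grs}]
Suppose that $\re a_k\geq1$ for all $k$. Then \eqref{eq:saff} holds if $n\leq2$, and also if $P$ has real coefficients.
\end{theorem}

As far as we know, the general case has remained open for every $n\geq3$.

A second line of work concerns zeros of fractional order. By a \emph{generalized polynomial} of degree $N$ we mean an expression
\begin{equation}\label{eq:F}
F(z)=c\prod_{k=1}^m(z-a_k)^{s_k},\qquad c\neq0,\quad a_k\in\bbC,\quad s_k\geq1,\quad N=\sum_{k=1}^ms_k,
\end{equation}
where $m\geq 1$ and the $a_k$ may be repeated. Two branches of $F$ differ by a unimodular factor, so $|F|$ and $|F'|$ are single-valued. Both are continuous in the plane, whereas $F'$ would be unbounded near a zero of order less than $1$. We write
\[
F^*(z)=\bar c\prod_{k=1}^m(1-\bar a_kz)^{s_k}
\]
for the reciprocal of $F$. The functions
\begin{equation}\label{eq:fg}
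f(x)=|F(x)|\qquad\text{and}\qquad g(t)=|F(e^{it})|,\qquad x,t\in\bbR,
\end{equation}
are known as generalized nonnegative algebraic and trigonometric polynomials, of degree $N$ and at most $N/2$, respectively. At a zero of $f$ or $g$, we understand $|f'|$ and $|g'|$ in the one-sided sense. Such functions are a standard tool in weighted approximation and in the study of orthogonal polynomials, see \cite[Appendix 4]{be} and \cite{emagn}. Their basic derivative estimates are due to Erd\'elyi.

\begin{theorem}[Erd\'elyi \cite{erdelyi}]\label{thm:erdelyi}
There are absolute constants $C_1$ and $C_2$ such that the functions in \eqref{eq:fg} satisfy
\[
\max_{\bbR}|g'|\leq C_1\frac N2\max_{\bbR}g\qquad\text{and}\qquad\max_{[-1,1]}|f'|\leq C_2N^2\max_{[-1,1]}f.
\]
\end{theorem}

Versions in $L^p$ were given by Erd\'elyi, M\'at\'e and Nevai \cite{ematn}. To our knowledge, the best values of $C_1$ and $C_2$ have not been determined. The usual proofs of the sharp polynomial inequalities rest on interpolation formulas or on counting the zeros of a difference, and generalized polynomials do not form a linear space. Nor does it help to take rational exponents and pass to a polynomial $F^j$. This only gives $|F|^{j-1}|F'|\leq N\|F\|^j$ on $\bbT$, which for large $j$ says little away from the points where $|F|$ is maximal.

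Sharp results were found by Bergman and Rubin when all zeros of fractional order lie on the circle.

\begin{theorem}[Bergman and Rubin \cite{br}]\label{thm:br}
Let $F$ be as in \eqref{eq:F} with $|a_k|\geq1$ for all $k$, and suppose that $s_k$ is an integer whenever $|a_k|>1$. Then $\|F'\|\leq\frac N2\|F\|$, with equality if and only if all $a_k$ lie on $\bbT$.
\end{theorem}

They conjectured that the integrality assumption can be dropped. Our main result proves this and answers the question of Saff.

\begin{theorem}\label{thm:main}
Every generalized polynomial $F$ as in \eqref{eq:F} satisfies
\begin{equation}\label{eq:main}
\max_{z\in\bbT}\big(|F'(z)|+|(F^*)'(z)|\big)=N\|F\|.
\end{equation}
In addition, the following statements hold.
\begin{enumerate}
\item If $|a_k|\geq\varrho\geq1$ for all $k$, then
\begin{equation}\label{eq:malik}
\|F'\|\leq\frac N{1+\varrho}\|F\|.
\end{equation}
For $\varrho=1$, equality holds if and only if all $a_k$ lie on $\bbT$.
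\item If $\re a_k\geq1$ for all $k$, then
\begin{equation}\label{eq:gensaff}
\|F'\|\leq\Big(\sum_{k=1}^m\frac{s_k}{1+\re a_k}\Big)\|F\|,
\end{equation}
with equality if and only if all $a_k$ are real.
\end{enumerate}
\end{theorem}

The function $(z+\varrho)^N$ shows that \eqref{eq:malik} is sharp for all real $N\geq1$ and $\varrho\geq1$. Taking every $s_k=1$ in \eqref{eq:gensaff} gives \eqref{eq:saff}. For polynomials, the upper bound in \eqref{eq:main} is due to Malik \cite{malik} and to Govil and Rahman \cite{gr}. As \eqref{eq:main} places no restriction on the zeros, it also yields the sharp form of Theorem \ref{thm:erdelyi}.

\begin{theorem}\label{thm:bm}
Let $f$ and $g$ be as in \eqref{eq:fg}. Then
\begin{equation}\label{eq:szego}
|g'(t)|^2+\frac{N^2}4g(t)^2\leq\frac{N^2}4\max_{\bbR}g^2,\qquad t\in\bbR,
\end{equation}
and
\begin{equation}\label{eq:markov}
\max_{[-1,1]}|f'|\leq N^2\max_{[-1,1]}f.
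\end{equation}
The best constants in Theorem \ref{thm:erdelyi} are $C_1=C_2=1$.
\end{theorem}

For example, let $w(x)=(1-x)^{\alpha}(1+x)^{\beta}$ with $\alpha,\beta\in\{0\}\cup[1,\infty)$. If $P$ is a real polynomial of degree $n$ and $|wP|\leq1$ on $[-1,1]$, then $|(wP)'|\leq(n+\alpha+\beta)^2$ there.

Our starting point is the method by which Christiansen and Rubin \cite{cr} proved monotonicity of Widom factors for Jacobi weights, building on work of Lachance, Saff and Varga \cite{lsv} and on \cite{br}. They combine a polynomial with its reciprocal to move its zeros to $\bbT$, apply the case of equality in Theorem \ref{thm:br}, and pass between the circle and the interval through $x=(z+z^{-1})/2$. When $F$ has branch points off $\bbT$, the combination $F+\lambda F^*$ with $|\lambda|=1$ is in general no longer a generalized polynomial. Continuation around a branch point changes $\lambda$, so even its modulus is multivalued. We therefore use all $\lambda$ at once. The envelope
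\[
\max_{|\lambda|=1}|(F+\lambda F^*)'|=|F'|+|(F^*)'|
\]
is single-valued and subharmonic, and \eqref{eq:main} is the Erd\H{o}s--Lax equality for this envelope. We prove it by examining a point where the envelope is maximal. The idea of working at a maximum point of the derivative comes from Szeg\H{o}'s argument in \cite{lax}, which is also the basis of \cite{br}.

The second part of Theorem \ref{thm:main} does not follow from \eqref{eq:main} and has a separate proof. It uses the fact that division by one linear factor leaves all exponents nonnegative. Each term of $F'$ can then be compared with its value at a maximum point of $|F|$.

\section{The case of arbitrary zeros}

Let $F$ be as in \eqref{eq:F}. With the same branch of $F$ throughout, we put
\[
G=zF',\qquad K=NF-zF',\qquad R=zK'.
\]
Then
\begin{equation}\label{eq:GK}
G+K=NF\qquad\text{and}\qquad zG'=NG-R.
\end{equation}
Since $K/F=-\sum s_ka_k/(z-a_k)$ and $(F^*)'/F^*=-\sum s_k\bar a_k/(1-\bar a_kz)$, we have
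\[
|G|=|F'|\qquad\text{and}\qquad|K|=|(F^*)'|\qquad\text{on }\bbT.
\]
We extend these two boundary functions to the disk by
\[
h_1(z)=|z|^N|G(1/\bar z)|\qquad\text{and}\qquad h_2(z)=|K(z)|.
\]
Let $P=c\prod(z-a_k)$ and $Q=\sum s_kP/(z-a_k)$, so that $Q$ is a polynomial of degree $m-1$. Then
\begin{equation}\label{eq:h}
h_1(z)=\big|z^{m-1}\overline{Q(1/\bar z)}\big|\prod_{k=1}^m|1-\bar a_kz|^{s_k-1},\qquad
h_2(z)=|NP(z)-zQ(z)|\prod_{k=1}^m|z-a_k|^{s_k-1}.
\end{equation}
Both expressions are products of nonnegative powers of moduli of polynomials. Hence $h_1$, $h_2$ and their squares are continuous and subharmonic in $\bbC$. This is where the assumption $s_k\geq1$ is used.

The next theorem contains \eqref{eq:main}, together with information needed for the case of equality in \eqref{eq:malik}.

\begin{theorem}\label{thm:envelope}
Let $M$ be the maximum of $|G|+|K|$ on $\bbT$, and suppose that it is attained at $z_0$. Then $M=N\|F\|$. Moreover, $|F(z_0)|=\|F\|$ unless both $|G|$ and $|K|$ are constant on $\bbT$.
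\end{theorem}

\begin{proof}
By \eqref{eq:GK} we have $M\geq N\|F\|$. Put $H=h_1+h_2$ and write $z=re^{i\theta}$. If a function $\varphi$ is holomorphic and non-zero at a point of $\bbT$, then at that point
\begin{equation}\label{eq:polar}
\partial_r|\varphi|=|\varphi|\re\frac{z\varphi'}{\varphi}\qquad\text{and}\qquad\partial_\theta|\varphi|=-|\varphi|\im\frac{z\varphi'}{\varphi}.
\end{equation}

Assume first that $H$ is not constant in $\bbD$. We will show that $M=N|F(z_0)|$, which gives both assertions. This is clear from \eqref{eq:GK} if $G(z_0)=0$ or $K(z_0)=0$, so suppose that neither vanishes. By \eqref{eq:h}, we then have $s_k=1$ whenever $a_k=z_0$. Thus $F$ has a holomorphic branch near $z_0$, and $H$ is smooth there. Define
\[
u=R(z_0)\frac{|G(z_0)|}{G(z_0)}\qquad\text{and}\qquad v=R(z_0)\frac{|K(z_0)|}{K(z_0)},
\]
and observe that $|u|=|v|$. From \eqref{eq:GK} and \eqref{eq:polar} we obtain
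\[
\partial_\theta H(z_0)=\im u-\im v\qquad\text{and}\qquad\partial_rH(z_0)=\re u+\re v.
\]
The first derivative is zero because $z_0$ is a maximum point. The second is positive by Hopf's lemma. Indeed, the maximum of $H$ on $|z|=1/2$ is less than $M$, so the maximum principle gives $H(z)\leq M+\delta\log|z|$ for $1/2\leq|z|\leq1$ and some $\delta>0$. Hence $\partial_rH(z_0)\geq\delta$.

The relations $|u|=|v|$ and $\im u=\im v$ imply $\re u=\pm\re v$. Since $\re u+\re v>0$, we must have $u=v\neq0$. This means that $G(z_0)$ and $K(z_0)$ have the same argument, and therefore
\[
M=|G(z_0)+K(z_0)|=N|F(z_0)|.
\]

Assume next that $H$ is constant in $\bbD$. Then the subharmonic functions $h_1$ and $h_2$ are both harmonic there. Unless it vanishes identically, each of them is, outside a finite set, locally the modulus of a non-vanishing holomorphic function $\varphi$. As $\Delta|\varphi|=|\varphi'|^2/|\varphi|$, it follows that $h_1$ and $h_2$ are constant. So $|G|$ and $|K|$ are constant on $\bbT$.

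To compute $M$ in this case, choose $\zeta\in\bbT$ with $|F(\zeta)|=\|F\|$ and put $\tau=\zeta F'(\zeta)/F(\zeta)$. The subharmonic functions $|F(z)|$ and $|F^*(z)|=|z|^N|F(1/\bar z)|$ attain their maxima over $\overline\bbD$ at $\zeta$. By \eqref{eq:polar}, the number $\tau$ is real and $0\leq\tau\leq N$. Consequently,
\[
M=|G(\zeta)|+|K(\zeta)|=\big(\tau+(N-\tau)\big)|F(\zeta)|=N\|F\|.\qedhere
\]
\end{proof}

At points where $F\neq0$, we will use the quotient
\begin{equation}\label{eq:omega}
\omega(z)=\frac{zF'(z)}{NF(z)}=\sum_{k=1}^m\frac{s_k}N\,\frac z{z-a_k},
\end{equation}
for which $G=N\omega F$ and $K=N(1-\omega)F$. We now transfer \eqref{eq:main} to the real line. The step from \eqref{eq:szego} to \eqref{eq:markov} uses the comparison with a cosine known from a lemma of M.\;Riesz, see \cite{be}.

\begin{proof}[Proof of Theorem \ref{thm:bm}]
If $g(t)\neq0$, then $g'(t)=-Ng(t)\im\omega(e^{it})$ by \eqref{eq:polar}. Since
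\[
|\omega|+|1-\omega|\geq|\omega+1-\bar\omega|=\sqrt{1+4(\im\omega)^2},
\]
Theorem \ref{thm:envelope} gives
\[
\sqrt{N^2g^2+4(g')^2}\leq|G|+|K|\leq N\max_{\bbR}g.
\]
This is \eqref{eq:szego}, and it extends to the zeros of $g$ by continuity.

For \eqref{eq:markov}, we normalize $f$ so that its maximum on $[-1,1]$ equals $1$. The component of $\{x\in\bbR:f(x)\leq1\}$ that contains $[-1,1]$ is a compact interval, and $f=1$ at its endpoints. Composing $f$ with the increasing affine map of $[-1,1]$ onto this interval multiplies the derivative by a factor of at least $1$. We may therefore assume that $f(\pm1)=1$.

For $z=e^{it}$ we have $|\cos t-a_k|=|z^2-2a_kz+1|/2$. Hence $t\mapsto f(\cos t)$ is the modulus on $\bbT$ of a generalized polynomial of degree $2N$. Write $f(\cos t)=\cos\psi(t)$ with $0\leq\psi\leq\pi/2$. Then \eqref{eq:szego} becomes
\begin{equation}\label{eq:psi}
|f'(\cos t)|\sin t\leq N\sin\psi(t),\qquad0\leq t\leq\pi.
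\end{equation}
The function $\psi$ is continuous and $\psi(0)=0$. On the set where $\psi>0$, \eqref{eq:psi} shows that $|\psi'|\leq N$ apart from the finitely many points where $f(\cos t)=0$. It follows that $\psi(t)\leq Nt$.

Let $0<t\leq\pi/2$ and put $t_1=\min\{t,\pi/(2N)\}$. Since $N\geq1$ and the sine is concave on $[0,\pi/2]$,
\[
\sin\psi(t)\leq\sin Nt_1\leq N\sin t_1\leq N\sin t.
\]
Together with \eqref{eq:psi}, this gives $|f'|\leq N^2$ on $[0,1]$. The same argument applied to $f(-x)$ covers $[-1,0]$.

Finally, for integer $N$, the choices $g(t)=|\cos(Nt/2)|$ and $f(\cos t)=|\cos Nt|$ show that neither $C_1$ nor $C_2$ can be less than $1$.
\end{proof}

\section{The case of $|a_k|\geq\varrho$}

With Theorem \ref{thm:envelope} available, the first part of Theorem \ref{thm:main} follows from the convexity argument behind Laguerre's theorem, as it does for polynomials in \cite{debruijn,malik}.

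\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
The set $A=\{w\in\bbC:\varrho|w|\leq|1-w|\}$ is a disk if $\varrho>1$ and the half-plane $\re w\leq1/2$ if $\varrho=1$. In either case it is convex. Let $z\in\bbT$ with $F(z)\neq0$. The number $w_k=z/(z-a_k)$ satisfies $|1-w_k|=|a_k||w_k|$ and so belongs to $A$. By \eqref{eq:omega}, the same is true of $\omega(z)$. Therefore
\begin{equation}\label{eq:compare}
\varrho|G|\leq|K|\qquad\text{on }\bbT,
\end{equation}
and $(1+\varrho)|F'|\leq|G|+|K|\leq N\|F\|$. This proves \eqref{eq:malik}.

Now let $\varrho=1$. If all $a_k$ lie on $\bbT$, then $\re\omega=1/2$ and $|G|=|K|$ on $\bbT$, so equality holds. Conversely, suppose that $|F'(z_0)|=\frac N2\|F\|$ for some $z_0\in\bbT$. By \eqref{eq:compare}, the sum $|G|+|K|$ is maximal at $z_0$, and $|G(z_0)|=|K(z_0)|$. Theorem \ref{thm:envelope} shows that either $F(z_0)\neq0$ or $|G|=|K|$ on all of $\bbT$. In both cases there is a point of $\bbT$ where $F\neq0$ and $\re\omega=1/2$. At this point $\re w_k=1/2$ for every $k$, which means that $|a_k|=1$.
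\end{proof}

\section{The case of $\re a_k\geq1$}

We turn to the question of Saff. Replacing $z$ by $-z$, we may assume that
\[
|F(z)|=|c|\prod_{k=1}^m|z+a_k|^{s_k},\qquad a_k=x_k+iy_k,\quad x_k\geq1.
\]
Fix a point $\zeta=\xi+i\eta\in\bbT$ with $|F(\zeta)|=\|F\|$, and set
\begin{equation}\label{eq:dpq}
d_k=|\zeta+a_k|,\qquad p_k=\frac{x_k}{d_k^2},\qquad q_k=\frac{\xi y_k-\eta x_k}{d_k^2}.
\end{equation}
The derivative of $\theta\mapsto\log|e^{i\theta}+a_k|$ at $e^{i\theta}=\zeta$ is $q_k$. Hence
\begin{equation}\label{eq:balance}
\sum_{k=1}^ms_kq_k=0.
\end{equation}
We also have $\xi>0$. Indeed, $\xi<0$ would give $|F(-\bar\zeta)|>|F(\zeta)|$, while for $\xi=0$ all $q_k$ would be non-zero and of the same sign.

The proof rests on two elementary estimates, each of which involves a single zero. We verify them in the appendix. The first shows, in view of \eqref{eq:balance}, that there is room between $\sum s_k/d_k$ and the constant in \eqref{eq:gensaff}.

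\begin{lemma}\label{lem:room}
For every $k$,
\[
\frac1{d_k}+\frac{q_k^2}{4\xi^2p_k}\leq\frac1{1+x_k}-\frac{\eta(1+\xi)}{2\xi^2}\,q_k.
\]
The inequality is strict unless $\zeta=1$ and $y_k=0$.
\end{lemma}

The second will be used to show that this room covers the growth of the terms of $F'$ as we move away from $\zeta$.

\begin{lemma}\label{lem:exp}
Fix $k$. Let $b\in\bbR$ with $|b|\leq1+|\eta|$, let $Y>0$, and put $B=|q_kb|/\xi$. If
\[
0<E\leq\min\Big\{\frac12,\;B-\frac{B^2}{4Y}\Big\},
\]
then
\[
\frac{e^E-1}{d_k}\leq\frac Y{2\xi}+\frac{q_k^2}{4\xi^2p_k}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
Fix $z\in\bbT$ and put $b=\im z-\eta$, so that $|b|\leq1+|\eta|$ and $|b|\leq|z-\zeta|$. Since $|z|=|\zeta|=1$,
\[
\frac{|z+a_k|^2}{d_k^2}=1+2t_k,\qquad\text{where}\quad t_k=\frac{\re\big((\bar z-\bar\zeta)a_k\big)}{d_k^2}.
\]
In particular, $t_k\geq-1/2$ and $|z+a_k|\leq d_ke^{t_k}$. By \eqref{eq:dpq} we have $a_k/d_k^2=(p_k\zeta+iq_k)/\xi$, and this gives
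\[
t_k=-\frac{p_k}{2\xi}|z-\zeta|^2+\frac{q_kb}\xi.
\]
Let $\sigma=\sum s_kp_k$. Using \eqref{eq:balance}, we find that
\begin{equation}\label{eq:E}
E_j:=\sum_{k=1}^ms_kt_k-t_j=-\frac{\sigma-p_j}{2\xi}|z-\zeta|^2-\frac{q_jb}\xi.
\end{equation}
The same computation shows that $\sum s_kt_k\leq0$, and so $E_j\leq-t_j\leq1/2$. All the exponents $s_k-\delta_{jk}$ are nonnegative, where $\delta_{jk}$ is the Kronecker delta. Therefore
\begin{equation}\label{eq:terms}
|F'(z)|\leq|c|\sum_{j=1}^ms_j\prod_{k=1}^m|z+a_k|^{s_k-\delta_{jk}}\leq\|F\|\sum_{j=1}^m\frac{s_je^{E_j}}{d_j}.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\sum_{j=1}^ms_j\frac{e^{E_j}-1}{d_j}\leq\frac1{4\xi^2}\sum_{k=1}^m\frac{s_kq_k^2}{p_k}.
\end{equation}
It suffices to bound the part of the left-hand side that comes from $J=\{j:E_j>0\}$, and we may assume that $J$ is non-empty. As $\sigma\geq p_j$, \eqref{eq:E} shows that $q_jb<0$ for $j\in J$. Thus the numbers $q_j$ with $j\in J$ are non-zero and have the same sign. By \eqref{eq:balance}, some index lies outside $J$, and
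\[
\sigma_0:=\sum_{k\notin J}s_kp_k>0.
\]
For $j\in J$ we have $\sigma-p_j\geq\sigma_0$, because $s_j\geq1$. Hence
\[
E_j\leq\frac{|q_jb|}\xi-\frac{\sigma_0b^2}{2\xi}=B_j-\frac{B_j^2}{4Y_j},\qquad\text{where}\quad B_j=\frac{|q_jb|}\xi,\quad Y_j=\frac{q_j^2}{2\xi\sigma_0}.
\]
Lemma \ref{lem:exp} now yields
\begin{equation}\label{eq:J}
\sum_{j\in J}s_j\frac{e^{E_j}-1}{d_j}\leq\frac1{4\xi^2}\Big(\frac1{\sigma_0}\sum_{j\in J}s_jq_j^2+\sum_{j\in J}\frac{s_jq_j^2}{p_j}\Big).
\end{equation}
The first sum on the right is controlled by the indices outside $J$:
\[
\sum_{j\in J}s_jq_j^2\leq\Big(\sum_{j\in J}s_jq_j\Big)^2=\Big(\sum_{k\notin J}s_kq_k\Big)^2\leq\sigma_0\sum_{k\notin J}\frac{s_kq_k^2}{p_k}.
\]
Here the first step uses that $s_j\geq1$ and that the $q_j$ have a common sign. The second is \eqref{eq:balance}, and the third is the Cauchy--Schwarz inequality. Inserting this in \eqref{eq:J} proves \eqref{eq:claim}.

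From \eqref{eq:terms}, \eqref{eq:claim}, Lemma \ref{lem:room} and \eqref{eq:balance}, in this order, we obtain
\[
\frac{\|F'\|}{\|F\|}\leq\sum_{k=1}^ms_k\Big(\frac1{d_k}+\frac{q_k^2}{4\xi^2p_k}\Big)\leq\sum_{k=1}^m\frac{s_k}{1+x_k}.
\]
The last inequality is strict unless every $y_k$ is zero. If every $y_k$ is zero, then $\|F\|=|F(1)|$ and $F'(1)/F(1)=\sum s_k/(1+x_k)$, so equality holds in \eqref{eq:gensaff}.
\end{proof}

\section{What about the $L^p$ norms?}

Let $\|\cdot\|_p$ denote the $L^p$ norm with respect to $d\theta/2\pi$. For polynomials, Bernstein's inequality holds with the same constant in every $L^p$. This is due to Zygmund for $p\geq1$ and to Arestov \cite{arestov} for $0<p<1$. For generalized polynomials, our method gives the sharp result when $p=2$.

\begin{proposition}\label{prop:L2}
Let $F$ and $g$ be as in \eqref{eq:F} and \eqref{eq:fg}. Then
\begin{equation}\label{eq:L2}
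\|F'\|_2^2+\|(F^*)'\|_2^2\leq N^2\|F\|_2^2\qquad\text{and}\qquad\|g'\|_2\leq\frac N2\|g\|_2.
\end{equation}
If $F$ has no zeros in $\bbD$, then $\|F'\|_2\leq\frac N{\sqrt2}\|F\|_2$.
\end{proposition}

\begin{proof}
By \eqref{eq:h}, both sides of the first inequality depend continuously on the zeros. In proving it, we may therefore assume that no $a_k$ lies on $\bbT$. The subharmonic functions $h_1^2$ and $h_2^2$ are then smooth near $\bbT$. By \eqref{eq:GK}, their radial derivatives on $\bbT$ are $2\re(R\bar G)$ and $2\re(R\bar K)$. Circular means of subharmonic functions are non-decreasing in the radius, so
\[
N\re\int_0^{2\pi}R\bar F\,d\theta=\re\int_0^{2\pi}R(\bar G+\bar K)\,d\theta\geq0.
\]
The product $K\bar F$ is single-valued on $\bbT$, and $\partial_\theta(K\bar F)=i(R\bar F-K\bar G)$. Hence $K\bar G$ and $R\bar F$ have the same integral. It follows that
\[
\|G\|_2^2+\|K\|_2^2\leq\|G+K\|_2^2=N^2\|F\|_2^2,
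\]
which is the first inequality in \eqref{eq:L2}.

Since $|\omega|^2+|1-\omega|^2\geq\frac12+2(\im\omega)^2$, we have $|G|^2+|K|^2\geq\frac{N^2}2g^2+2(g')^2$ on $\bbT$. This gives the second inequality. The last assertion follows from \eqref{eq:compare}.
\end{proof}

For integer $N$, all three inequalities are equalities for $F(z)=1+z^N$. The proof depends on expanding $\|G+K\|_2^2$, and we have not been able to obtain the sharp constants for other finite values of $p$. Theorems \ref{thm:main} and \ref{thm:bm} and Proposition \ref{prop:L2} suggest the following.

\begin{conjecture}
If $F$ and $g$ are as in \eqref{eq:F} and \eqref{eq:fg} and $0<p<\infty$, then
\[
\|F'\|_p\leq N\|F\|_p\qquad\text{and}\qquad\|g'\|_p\leq\frac N2\|g\|_p.
\]
\end{conjecture}

\section{Appendix}

It remains to prove Lemmas \ref{lem:room} and \ref{lem:exp}. We drop the index $k$. Thus $x\geq1$, $\xi>0$, $\xi^2+\eta^2=1$, and
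\[
d^2=(x+\xi)^2+(y+\eta)^2,\qquad p=\frac x{d^2},\qquad q=\frac\nu{d^2},\qquad\text{where}\quad\nu=\xi y-\eta x.
\]

\begin{proof}[Proof of Lemma \ref{lem:room}]
The inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\frac1{1+x}-\frac1d\geq\frac{d^2-(1+x)^2}{2(1+x)d^2},
\end{equation}
with equality only if $d=1+x$. We have $d^2-(1+x)^2=y^2+2\eta y-2x(1-\xi)$. Substituting $\xi y=\nu+\eta x$, we get
\[
\xi^2\big(d^2-(1+x)^2\big)=\nu^2+2(x+\xi)\nu\eta+x^2\eta^2+2x\xi(1-\xi).
\]
Let $\Lambda$ denote the right-hand side minus the left-hand side in the lemma. Then
\begin{align*}
2(1+x)\xi^2d^2\Lambda&\geq\xi^2\big(d^2-(1+x)^2\big)-\frac{1+x}{2x}\nu^2-(1+x)(1+\xi)\nu\eta\\
&=\Big[\frac{x-1}{2x}\nu^2+(x-1)(1-\xi)\nu\eta+x^2\eta^2\Big]+2x\xi(1-\xi).
\end{align*}
The bracket is a quadratic form in $(\nu,\eta)$ with nonnegative diagonal coefficients and discriminant
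\[
(x-1)^2(1-\xi)^2-2x(x-1)\leq0.
\]
Hence $\Lambda\geq0$. If $\Lambda=0$, then $\xi=1$ and equality holds in \eqref{eq:amgm}, which forces $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
The function $(e^E-1-E)/E^2$ is increasing for $E>0$ and is less than $0.6$ at $E=1/2$. Therefore
\begin{equation}\label{eq:taylor}
e^E-1\leq E+0.6E^2\leq1.3E.
\end{equation}
With $r=B/(2Y)$, the hypothesis gives
\begin{equation}\label{eq:r}
E\leq Y\big(1-(1-r)^2\big)=B\Big(1-\frac r2\Big),
\end{equation}
and in particular $E\leq Y$. Note also that $d\geq x+\xi\geq1+\xi\geq2\xi$.

If $\xi\leq5/8$, then $d\geq2.6\xi$, and \eqref{eq:taylor} shows that $(e^E-1)/d\leq Y/(2\xi)$. The same bound holds if $1.3E\leq Y$. We may thus assume that $\xi>5/8$ and $1.3E>Y$.

In this case \eqref{eq:r} gives $(1-r)^2<3/13<0.49^2$. Hence $r>0.51$ and $E<0.745B$, so that $0.6E^2<B^2/3$. By \eqref{eq:taylor},
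\[
\frac{e^E-1}d\leq\frac Yd+\frac{B^2}{3d}\leq\frac Y{2\xi}+\frac{q^2}{4\xi^2p}\cdot\frac{4b^2x}{3d^3}.
\]
We are done once we know that the last factor is at most $1$. Since $\xi>5/8$, we have $|\eta|<0.79$, and so $4b^2<4\cdot1.79^2<12.82$. On the other hand, $(x+\xi)^3/x$ is increasing for $x\geq1$, and therefore
\[
\frac{3d^3}x\geq3(1+\xi)^3>3\Big(\frac{13}8\Big)^3>12.87.\qedhere
\]
\end{proof}

\end{document}
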